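# A short proof that Diederich–Fornæss index one implies regularity of the complex Green operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Straube proved Sobolev estimates for the complex Green operator and the Szegő projections on the boundary of a smooth bounded pseudoconvex domain of Diederich–Fornæss index one, assuming a comparability condition on the Levi eigenvalues. We give a short proof that does not need this condition and covers all form degrees at once. It rests on one estimate for $\bar\partial_b+\bar\partial_b^*$ in Sobolev spaces of negative order.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a smooth bounded pseudoconvex domain with boundary $M$. The index $DF(\Omega)$ is the supremum of the $\eta\in(0,1)$ for which some smooth defining function $r$ makes $-(-r)^\eta$ plurisubharmonic in $\Omega$ near $M$.

On $(0,q)$-forms on $M$, the Szegő projection $S_q$ is the orthogonal projection onto $\ker\bar\partial_b$ if $q\le n-2$, and onto $\operatorname{im}\bar\partial_b$ if $q=n-1$. For $1\le q\le n-2$, the complex Green operator $G_q$ is the inverse of $\Box_b=\bar\partial_b\bar\partial_b^*+\bar\partial_b^*\bar\partial_b$.

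**Theorem.** *Let $n\ge2$, $DF(\Omega)=1$ and $s\ge0$. There is a constant $C_s$ such that, for $u\in L^2_{(0,q)}(M)$:*

* **(i)** *$\|u\|_s\le C_s(\|\bar\partial_bu\|_s+\|\bar\partial_b^*u\|_s)$ if $0\le q\le n-1$ and $u\perp(\ker\bar\partial_b\cap\ker\bar\partial_b^*)$. The orthogonality is automatic for $1\le q\le n-2$.*
* **(ii)** *$\|S_qu\|_s\le C_s\|u\|_s$ if $0\le q\le n-1$.*
* **(iii)** *$\|G_qu\|_s\le C_s\|u\|_s$ if $1\le q\le n-2$.*

*In each case the left side is finite whenever the right side is.*

**Previous results.** Boas and Straube [4] proved these estimates when $\Omega$ has a defining function that is plurisubharmonic at the boundary. Straube and Zeytuncu [16] extended their method to CR submanifolds of hypersurface type. For the $\bar\partial$-Neumann problem, Liu and Straube [13] showed that index one implies regularity when sums of Levi eigenvalues are comparable.

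To my knowledge, the best boundary result under $DF(\Omega)=1$ is Theorem 1 of Gupta and Straube [6], and theirs is its only proof. They assume $n\ge3$ and condition $D(q_0)$ for some $1\le q_0\le n-2$: every sum of $q_0$ Levi eigenvalues lies between $\delta$ and $1-\delta$ times the trace, for a fixed $\delta>0$. Put $q_-=\min\{q_0,n-1-q_0\}$ and $q_+=n-1-q_-$. They obtain (i)–(iii) for $q_-\le q\le q_+$. They also obtain (i) and (ii) in degrees $q_--1$ and $q_++1$, assuming in (i) that $u\perp\ker\bar\partial_b$ and $u\perp\ker\bar\partial_b^*$, respectively.

**What is new.** The theorem contains theirs. It removes $D(q_0)$, as they suggested should be possible, and it includes $n=2$. The proof dispenses with the following parts of [6]:

* maximal estimates;
* uniform estimates on approximating domains, and the regularity theorem of [4];
* microlocal cutoffs that depend on $\eta$;
* commutators with powers of a transverse vector field;
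* the separate argument for the endpoint degrees;
* the weighted theory of the Szegő projection.

**The idea.** Let $\mathcal D=\bar\partial_b+\bar\partial_b^*$, and let $\beta$ be exterior multiplication by the $(0,1)$-part of the D'Angelo form of $r$. Up to harmless errors, $\mathcal D$ on $W^{-s}$ is conjugate to $\mathcal D-s(\beta-\beta^*)$ on $L^2$. This differs from the symmetric operator $\mathcal D-s(\beta+\beta^*)$ only by $2s\beta^*$. On one half of the characteristic set, the curvature term of the symmetric operator makes $\beta^*$ small. The other half follows by symmetry. So we never estimate $\beta u$, which is the term that requires $D(q_0)$ in [6]. Duality and spectral theory then give the theorem.

**Credit.** Using a weight in its plurisubharmonic direction and returning by duality is an idea of Berndtsson and Charpentier [1]. The role of D'Angelo forms in commutators comes from [5]. Lemma 1 is due to Liu [12] and Yum [17], in essentially the form used in [13]. The microlocal use of the Levi form follows Kohn [10]; weighted versions are in [6, 7]. The star operator is that of [2]. We prove what we need from all of these.

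## 2. Standard facts and notation

Besides the basic calculus of classical pseudodifferential operators and elementary functional analysis, we use three facts.

**(A) $L^2$ theory** [3, 9, 15]. The operator $\bar\partial_b$ has closed range in $L^2$ in every degree, and $\ker\bar\partial_b\cap\ker\bar\partial_b^*=0$ in degrees $1,\dots,n-2$.

**(B) Sharp Gårding inequality** [11]. If a pseudodifferential system $\Phi$ of order $m$ on $M$ has a nonnegative Hermitian principal symbol, then $\operatorname{Re}(\Phi u,u)\ge-C\|u\|_{(m-1)/2}^2$.

**(C) Stability of the index** [8, Ch. IV, §5]. The index is locally constant on the set of bounded operators with closed range and finite-dimensional kernel.

### Vector fields and forms

For a defining function $r$, write $\partial_j=\partial/\partial z_j$, $r_j=\partial_jr$, and so on. Near $M$ put
$$
H(X,Z)=\sum r_{j\bar k}X_j\bar Z_k,\qquad N=\frac{\sum r_{\bar j}\partial_j}{\sum|r_j|^2},\qquad T=N-\bar N,\qquad L_j=\partial_j-r_jN .
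$$
Then $Nr=1$, $L_jr=0$ and $\sum r_{\bar j}L_j=0$. On $M$, the fields $L_1,\dots,L_n$ span $T^{1,0}M$ and do not depend on $r$.

Fix a defining function $\rho$ with $\sum|\rho_j|^2=1$ on $M$. A subscript $\rho$ marks objects built from it. A vector field $X$ has symbol $\sigma(X)=i\xi(X)$. Put $\ell_j=\sigma(\bar L_j)$ and $\tau=\sigma(T_\rho)$. Then $\tau$ is real, and on $T^*M$
$$|\xi|^2=\tau^2+4\sum|\ell_j|^2.\tag{1}$$
The characteristic set $\Sigma=\{\xi\ne0:\ell_1=\dots=\ell_n=0\}$ has two halves, $\Sigma^\pm=\Sigma\cap\{\pm\tau>0\}$.

Take the monomials $d\bar z_K$, with $K$ increasing, to be orthonormal. Let $e_j=d\bar z_j\wedge$, so that $e_j^*e_k+e_ke_j^*=\delta_{jk}$. Let $\mathcal E$ be the bundle of tangential $(0,q)$-forms of all degrees together. A form $v$ lies in $\mathcal E$ exactly when all the vectors
$$v^K=(v_{1K},\dots,v_{nK})$$
lie in $T^{1,0}M$. Here $v_{jK}$ is the $K$-th coefficient of $e_j^*v$.

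The operator $\bar\partial_b$ is $\sum e_j\bar L_j$ followed by the orthogonal projection onto $\mathcal E$. The symbol $\sum\ell_je_j$ is exterior multiplication by a tangential covector, so it and its adjoint preserve $\mathcal E$. Hence, on sections of $\mathcal E$,
$$\bar\partial_b=\sum e_j\bar L_j+O(1),\qquad\bar\partial_b^*=\sum e_j^*\bar L_j^{\,*}+O(1),\tag{2}$$
where the $O(1)$ terms are bundle maps independent of $r$.

By Friedrichs' lemma, $\mathcal D=\bar\partial_b+\bar\partial_b^*$ is self-adjoint on
$$\{u\in L^2:\mathcal Du\in L^2\}=\operatorname{dom}\bar\partial_b\cap\operatorname{dom}\bar\partial_b^*,$$
and smooth forms are a core. We have $\|\mathcal Du\|^2=\|\bar\partial_bu\|^2+\|\bar\partial_b^*u\|^2$, $\mathcal D^2=\Box_b$ and $\sigma(\mathcal D)^2=\sum|\ell_j|^2$.

Let $\Lambda=(I+\Delta)^{1/2}$, where $\Delta\ge0$ is a connection Laplacian on $\mathcal E$. Then $\Lambda^t$ is pseudodifferential with principal symbol $|\xi|^t$ [14]. We norm $W^t$ by $\|u\|_t=\|\Lambda^tu\|$.

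### The star operator

Define a conjugate-linear map $\star$ from degree $q$ to degree $n-1-q$ by
$$(u\wedge\star v\wedge dz_1\wedge\dots\wedge dz_n)|_M=\kappa\,\langle u,v\rangle\,dS .$$
In unitary coordinates with $T_x^{1,0}M=\{z_n=0\}$, it sends each monomial in $d\bar z_1,\dots,d\bar z_{n-1}$ to the complementary one, times a factor of fixed modulus. So one constant $\kappa>0$ makes $\star$ an isometry at every point.

Stokes' theorem gives $\star\bar\partial_b^*=(-1)^q\bar\partial_b\star$ in degree $q$. Adjusting signs degree by degree, and then taking adjoints, we get a conjugate-linear bundle isometry $J$ of $\mathcal E$ with
$$J\bar\partial_b^*=\bar\partial_bJ,\qquad J\bar\partial_b=\bar\partial_b^*J.\tag{3}$$

## 3. The D'Angelo form

Put $a_j=H(L_j,N)$. The form $\sum\bar a_j\,d\bar z_j$ is tangential. We write $\beta=\beta_r$ both for this form and for exterior multiplication by it. If $r=e^h\rho$, then on $M$ we have $N=e^{-h}N_\rho$ and $a_j=H_\rho(L_j,N_\rho)+L_jh$. Thus
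$$\beta_r=\beta_\rho+\bar\partial_bh.\tag{4}$$

Let $\nabla$ denote coefficientwise differentiation of vector fields in $\mathbb C^n$. Differentiating $Nr=1$ gives $\partial r([\bar L_j,T])=(\nabla_{\bar L_j}N)r=-\bar a_j$. Therefore
$$[\bar L_j,T]\equiv-\bar a_jT\pmod{T^{1,0}M\oplus T^{0,1}M}.\tag{5}$$

Given $w\in T^{1,0}_xM$, regard $w$ as a constant vector field and put $L=\sum w_jL_j=w-(wr)N$. Since $wr$ vanishes at $x$, we have at $x$, for every $(1,0)$-vector $Z$,
$$L=w,\qquad\nabla_{\bar Z}L=-H(w,Z)N,\qquad[L,\bar L]=H(w,w)T.\tag{6}$$
Finally, set
$$a(w)=\sum a_jw_j,\qquad\Theta(w)=-\operatorname{Re}\sum(L_j\bar a_k)w_j\bar w_k .$$

For $\varepsilon>0$, call $r$ *$\varepsilon$-good* if $-(-r)^\eta$ is plurisubharmonic in $\Omega$ near $M$ for $\eta=1/(1+\varepsilon)$. The hypothesis $DF(\Omega)=1$ provides $\varepsilon$-good defining functions with $\varepsilon$ arbitrarily small.

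**Lemma 1.** *If $r$ is $\varepsilon$-good, there is a constant $C_r$ such that*
$$\varepsilon^{-1}|a(w)|^2\le\Theta(w)+|w|^2+C_rH_\rho(w,w),\qquad w\in T^{1,0}M.$$

*Proof.* The unit sphere bundle is compact and the Levi form is nonnegative. So it suffices to show that $\varepsilon^{-1}|a(w)|^2\le\Theta(w)$ when $w\in T_x^{1,0}M$ is a null vector of the Levi form.

With $L$ as above, put $f=H(L,L)$ and $g=H(L,N)=\sum a_jw_j$. The third derivatives of $r$ cancel in
$$Nf-L\bar g=H([N,L],L)+H(L,\nabla_{\bar N}L)-H(N,\nabla_{\bar L}L).$$
The first term on the right vanishes at $x$, because $[N,L]$ is a tangential $(1,0)$-field and $w$ is null. By (6), the second term equals $-|g|^2$ and the third vanishes. Thus $-\operatorname{Re}Nf=\Theta(w)+|a(w)|^2$ at $x$.

In $\Omega$ near $M$, the Hermitian form $H(X,X)+(1-\eta)|Xr|^2/(-r)$ is nonnegative. The Cauchy–Schwarz inequality for this form gives
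$$|g|^2\le f\cdot\Big(H(N,N)+\frac{1-\eta}{-r}\Big).$$
Approach $x$ along an integral curve of $\operatorname{Re}N$. Since $f(x)=0$, the quotient $f/(-r)$ tends to $-\operatorname{Re}Nf(x)$. Hence
$$|a(w)|^2\le(1-\eta)\big(\Theta(w)+|a(w)|^2\big).$$
This is the claim, because $\eta/(1-\eta)=\varepsilon^{-1}$. ∎

## 4. Conjugation and the main estimate

Fix $s>0$. For each defining function $r=e^h\rho$ put
$$A_r=\mathcal D-s(\beta-\beta^*),\qquad Y_r=\mathcal D-s(\beta+\beta^*).$$
Then $Y_r$ is symmetric, and
$$A_r=Y_r+2s\beta^*,\qquad A_r=e^{sh}A_\rho e^{-sh},\qquad JA_r=A_rJ.\tag{7}$$
The second identity follows from (4). For the third, note that at any given point $\beta=[\bar\partial_b,f]$ and $-\beta^*=[\bar\partial_b^*,f]$ for some real function $f$. So $\beta-\beta^*=[\mathcal D,f]$ at that point, and this commutes with $J$ by (3).

Fix also an operator $P$ of order zero on $\mathcal E$ with a real scalar principal symbol $p$, where $p=1$ near $\Sigma^+$ and $\operatorname{supp}p\subset\{\tau\ge|\xi|/2\}$.

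From now on, **constants written $C$ do not depend on $r$ or $\varepsilon$**, while constants written $C_r$ may. Call an operator of order zero *negligible* if its principal symbol vanishes on $\Sigma$.

**Lemma 2.**

(a) *If $B$ is negligible, then $\|Bu\|\le C_B(\|\mathcal Du\|_{-1}+\|u\|_{-1/2})$ for smooth $u$.*

(b) *The operators $[A_r,P]$, $\;I-P-J^{-1}PJ$ and $\Lambda^{-s}\mathcal D\Lambda^s-A_\rho$ are negligible.*

*Proof.* (a) We have $\sigma(B)^*\sigma(B)\le C_B|\xi|^{-2}\sum|\ell_j|^2$. Apply the sharp Gårding inequality to $C_B\mathcal D\Lambda^{-2}\mathcal D-B^*B$.

(b) The principal symbol of $J^{-1}PJ$ is $p(x,-\xi)$, which settles the second operator.

Suppose $\Phi$ has order $t$ and scalar principal symbol $\phi$. Then $[\bar\partial_b,\Phi]$ has order $t$. On $\Sigma$ its principal symbol is $-i\sum\{\ell_j,\phi\}e_j$, since every other term of order $t$ in the composition formula contains a factor $\ell_j$. Taking $\Phi=P$ and $\Phi=P^*$ shows that $[\mathcal D,P]$ is negligible. Hence so is $[A_r,P]$.

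Now take $\Phi=\Lambda^t$. By (1), $|\xi|^t-|\tau|^t$ vanishes to second order on $\Sigma$. So on $\Sigma$, by (5) for $\rho$,
$$-i\{\ell_j,|\xi|^t\}=t|\tau|^t\tau^{-1}\sigma([\bar L_j,T_\rho])=-t\,\bar a_j|\xi|^t .$$
Thus $\Lambda^{-t}\bar\partial_b\Lambda^t\equiv\bar\partial_b-t\beta_\rho$ modulo negligible operators. Add the case $t=s$ to the adjoint of the case $t=-s$. ∎

**Lemma 3.** *If $r$ is $\varepsilon$-good, $u$ is a smooth section of $\mathcal E$, and $v=Pu$, then*
$$\|\beta^*v\|^2\le C\varepsilon\big(\|Y_rv\|^2+\|u\|^2\big)+C_r\|u\|_{-1/2}^2 .$$

*Proof.* Put $Z_j=\bar L_j-s\bar a_j$. The relation $e_j^*e_k+e_ke_j^*=\delta_{jk}$ gives
$$
\Big\|\sum e_jZ_jv\Big\|^2+\Big\|\sum e_j^*Z_j^*v\Big\|^2=\sum\|Z_jv\|^2+\sum_{j,k}\big([Z_k,Z_j^*]e_j^*v,e_k^*v\big).\tag{8}
$$

*The left side.* Let $d_r=\bar\partial_b-s\beta$, so that $Y_r=d_r+d_r^*$. By (4), $d_r^2=-s(\bar\partial_b\beta_\rho)\wedge$, a bundle map independent of $r$. Therefore
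$$\|d_rv\|^2+\|d_r^*v\|^2=\|Y_rv\|^2-2\operatorname{Re}(d_r^2v,v)\le\|Y_rv\|^2+C\|v\|^2 .$$
By (2), the left side of (8) is at most $2\|Y_rv\|^2+C\|v\|^2$.

*The right side.* Since $Z_j^*=-L_j-\operatorname{div}_ML_j-sa_j$,
$$[Z_k,Z_j^*]=[L_j,\bar L_k]-s(L_j\bar a_k+\bar L_ka_j)-\bar L_k(\operatorname{div}_ML_j).$$
The first and last terms do not depend on $r$. Define a first-order operator $F$ on $\mathcal E$ by
$$(Fv,v')=\sum_{j,k}\big([L_j,\bar L_k]e_j^*v,e_k^*v'\big).$$
Dropping $\sum\|Z_jv\|^2$ from (8), we obtain
$$\operatorname{Re}(Fv,v)+2s\int_M\sum_K\Theta(v^K)\le2\|Y_rv\|^2+C\|v\|^2.\tag{9}$$

Define a nonnegative Hermitian endomorphism $c$ of $\mathcal E$ by $\langle cv,v\rangle=\sum_KH_\rho(v^K,v^K)$. We have $|\beta^*v|^2=\sum_K|a(v^K)|^2$ and $\sum_K|v^K|^2\le n|v|^2$. So Lemma 1 and (9) give
$$\frac{2s}{\varepsilon}\|\beta^*v\|^2\le2\|Y_rv\|^2+C\|v\|^2+C_r(cv,v)-\operatorname{Re}(Fv,v).\tag{10}$$

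*The Levi terms.* By the last formula in (6), $F$ has principal symbol $\tau c$. For a small fixed $\delta>0$, the operator $P^*(F-\delta c\Lambda c)P$ therefore has principal symbol $p^2(\tau c-\delta|\xi|c^2)\ge0$. This operator does not depend on $r$, so (B) gives
$$\operatorname{Re}(Fv,v)\ge\delta\|cv\|_{1/2}^2-C\|u\|^2 .$$
On the other hand,
$$C_r(cv,v)\le C_r\|cv\|_{1/2}\|v\|_{-1/2}\le\delta\|cv\|_{1/2}^2+C_r'\|u\|_{-1/2}^2 .$$
Insert both inequalities in (10). ∎

## 5. The resolvent

**Proposition 4.** *If $DF(\Omega)=1$, then $(\mathcal D-\lambda)^{-1}$ is bounded on $W^s$ for every $s>0$ and every $\lambda\in\mathbb C\setminus\mathbb R$.*

*Proof.* Constants may now depend on $\lambda$.

*Step 1: an a priori estimate.* Let $r$ be $\varepsilon$-good. For smooth $u$, put $v=Pu$ and
$$E_\lambda(u)=\|(A_r-\lambda)u\|+\|u\|_{-1/2}.$$
Since $\|\mathcal Du\|_{-1}\le C_rE_\lambda(u)$, Lemma 2 gives $\|(A_r-\lambda)v\|\le C_rE_\lambda(u)$. By (7) and Lemma 3,
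$$
\|(Y_r-\lambda)v\|\le2s\|\beta^*v\|+C_rE_\lambda(u)\le C\sqrt\varepsilon\,\big(\|(Y_r-\lambda)v\|+\|u\|\big)+C_rE_\lambda(u).
$$
For small $\varepsilon$ we can absorb the term $\|(Y_r-\lambda)v\|$ on the right. Since $Y_r$ is symmetric, $|\operatorname{Im}\lambda|\,\|v\|\le\|(Y_r-\lambda)v\|$. We can therefore fix $\varepsilon$ and $r$ so that
$$\|Pu\|\le\tfrac14\|u\|+C_rE_\lambda(u),$$
and so that the same holds with $\bar\lambda$ in place of $\lambda$.

Apply the estimate for $\bar\lambda$ to $Ju$. Since $(A_r-\bar\lambda)Ju=J(A_r-\lambda)u$, we get
$$\|J^{-1}PJu\|\le\tfrac14\|u\|+C_rE_\lambda(u).$$
As $I-P-J^{-1}PJ$ is negligible, the last two estimates give $\|u\|\le C_rE_\lambda(u)$.

By (7), an estimate of the same form holds with $A_\rho$ in place of $A_r$. Write $\Lambda^{-s}\mathcal D\Lambda^s=\mathcal D+V$, where $V$ has order zero. By Lemma 2 we may replace $A_\rho$ by this operator:
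$$\|u\|\le C_{s,\lambda}\big(\|(\mathcal D+V-\lambda)u\|+\|u\|_{-1/2}\big).\tag{11}$$
By density, (11) holds on $\operatorname{dom}\mathcal D$. Note that $V$ does not depend on $r$ or $\lambda$.

*Step 2: the Fredholm alternative.* By (11) and Rellich's lemma, $\mathcal D+V-\lambda:\operatorname{dom}\mathcal D\to L^2$ has closed range and finite-dimensional kernel for every nonreal $\lambda$. When $|\operatorname{Im}\lambda|>\|V\|$, it is invertible by a Neumann series. By (C), its index is zero for every nonreal $\lambda$.

Its Hilbert space adjoint is
$$\mathcal D+V^*-\bar\lambda=\Lambda^s(\mathcal D-\bar\lambda)\Lambda^{-s},$$
with domain $\operatorname{dom}\mathcal D$, and this also has index zero. It is injective: if $v$ is in its kernel, then $u=\Lambda^{-s}v\in L^2$ satisfies $\mathcal Du=\bar\lambda u$, so $u=0$ because $\mathcal D$ is self-adjoint. Hence it is invertible. For $f\in W^s$ we conclude that
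$$(\mathcal D-\bar\lambda)^{-1}f=\Lambda^{-s}(\mathcal D+V^*-\bar\lambda)^{-1}\Lambda^sf,$$
and the right side is bounded in $W^s$ by a constant times $\|f\|_s$. ∎

## 6. Proof of the theorem

Let $R=(I+\mathcal D^2)^{-1}$. By Proposition 4, the operators
$$R=(\mathcal D-i)^{-1}(\mathcal D+i)^{-1},\qquad\mathcal DR=\tfrac12\big[(\mathcal D-i)^{-1}+(\mathcal D+i)^{-1}\big],\qquad\mathcal D^2R=I-R$$
are bounded on every $W^s$, $s\ge0$. If $|\zeta|<1$ and $\lambda^2=\zeta-1$, then $\lambda$ is not real. So
$$(I-\zeta R)^{-1}=I+\zeta(\mathcal D-\lambda)^{-1}(\mathcal D+\lambda)^{-1}$$
is bounded on every $W^s$ as well. Thus $R$ has spectral radius at most $1$ on each of these spaces. In particular,
$$\limsup_{k\to\infty}\|\mathcal D^jR^k\|_{W^{2s}\to W^{2s}}^{1/k}\le1,\qquad j=1,2.$$

By (A), $\mathcal D$ has closed range, so its spectrum lies in $\{0\}\cup\{x\in\mathbb R:|x|\ge\gamma\}$ for some $\gamma>0$. Hence
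$$\|\mathcal D^jR^k\|_{L^2\to L^2}\le(1+\gamma^2)^{1-k},\qquad j=1,2.$$
Interpolating between $L^2$ and $W^{2s}$ shows that the series
$$Q=\sum_{k\ge1}\mathcal DR^k,\qquad\Pi=\sum_{k\ge1}\mathcal D^2R^k$$
converge geometrically in the operator norm of $W^s$.

For $x\ne0$ we have $\sum_{k\ge1}(1+x^2)^{-k}=x^{-2}$. By the spectral theorem, $\Pi$ is the orthogonal projection onto $(\ker\mathcal D)^\perp$, and $Q$ is the inverse of $\mathcal D$ on that space, extended by zero. Both are therefore bounded on every $W^s$.

**(i)** We have $\ker\mathcal D=\ker\bar\partial_b\cap\ker\bar\partial_b^*$. If $u\perp\ker\mathcal D$ and $\mathcal Du\in W^s$, then $u=Q\mathcal Du$. So $\|u\|_s\le C_s\|\mathcal Du\|_s$. By (A), the orthogonality is automatic for $1\le q\le n-2$.

**(ii)** Since $\Pi=\bar\partial_bQ+\bar\partial_b^*Q$, the operator $\bar\partial_bQ$ is the orthogonal projection onto $\operatorname{im}\bar\partial_b$. If $u$ is smooth, so is $v=Qu$. The commutators of $\Lambda^s$ with $\bar\partial_b$ and $\mathcal D$ have order $s$, and $\|\bar\partial_b\Lambda^sv\|\le\|\mathcal D\Lambda^sv\|$. Hence
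$$\|\bar\partial_bv\|_s\le\|\mathcal Dv\|_s+C\|v\|_s=\|\Pi u\|_s+C\|Qu\|_s\le C_s\|u\|_s .$$
By density, $\bar\partial_bQ$ is bounded on $W^s$. Finally, $S_q=\bar\partial_bQ+I-\Pi$ in degrees $q\le n-2$, and $S_{n-1}=\bar\partial_bQ$ in degree $n-1$.

**(iii)** On $(0,q)$-forms, $G_q=Q^2$. ∎

## References

1. B. Berndtsson and Ph. Charpentier, *A Sobolev mapping property of the Bergman kernel*, Math. Z. 235 (2000).
2. S. Biard and E. J. Straube, *Estimates for the complex Green operator: symmetry, percolation, and interpolation*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1704.04212.
3. H. P. Boas and M.-C. Shaw, *Sobolev estimates for the Lewy operator on weakly pseudo-convex boundaries*, Math. Ann. 274 (1986).
4. H. P. Boas and E. J. Straube, *Sobolev estimates for the complex Green operator on a class of weakly pseudoconvex boundaries*, Comm. Partial Differential Equations 16 (1991).
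5. H. P. Boas and E. J. Straube, *De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\bar\partial$-Neumann problem*, J. Geom. Anal. 3 (1993).
6. T. Gupta and E. J. Straube, *Diederich–Fornæss index and global regularity of the complex Green operator: domains with comparable Levi eigenvalues*, arXiv:2512.11698.
7. P. S. Harrington and A. Raich, *Regularity results for $\bar\partial_b$ on CR-manifolds of hypersurface type*, Comm. Partial Differential Equations 36 (2011).
8. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
9. J. J. Kohn, *The range of the tangential Cauchy–Riemann operator*, Duke Math. J. 53 (1986).
10. J. J. Kohn, *Superlogarithmic estimates on pseudoconvex domains and CR manifolds*, Ann. of Math. 156 (2002).
11. P. D. Lax and L. Nirenberg, *On stability for difference schemes: a sharp form of Gårding's inequality*, Comm. Pure Appl. Math. 19 (1966).
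12. B. Liu, *The Diederich–Fornæss index I: for domains of non-trivial index*, Adv. Math. 353 (2019).
13. B. Liu and E. J. Straube, *Diederich–Fornæss index and global regularity in the $\bar\partial$-Neumann problem: domains with comparable Levi eigenvalues*, arXiv:2207.14197.
14. R. T. Seeley, *Complex powers of an elliptic operator*, Proc. Sympos. Pure Math. 10 (1967).
15. M.-C. Shaw, *$L^2$-estimates and existence theorems for the tangential Cauchy–Riemann complex*, Invent. Math. 82 (1985).
16. E. J. Straube and Y. E. Zeytuncu, *Sobolev estimates for the complex Green operator on CR submanifolds of hypersurface type*, Invent. Math. 201 (2015).
17. J. Yum, *CR-invariance of the Steinness index*, Math. Z. (2021).
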